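# Can a persistent current carry heat?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sixth sound has been predicted for helium in a ring-shaped superleak, provided that the superflow transports entropy. We derive an upper limit for this transport from quantum statistical mechanics. For interacting lattice bosons in local equilibrium, the heat current through an aperture is exponentially small in the length of the shortest path that bypasses it. The decay length stays finite in the superfluid phase, where the particle current through the same aperture need not decay at all. The proof holds for finite systems in any dimension, covers metastable currents, and assumes neither a condensate nor a decay of correlations. If persistent currents can pass through a sieve of such apertures, a bulk superfluid entropy is excluded.

---

Measurements on He II limit the entropy of the superfluid component to roughly one percent of the total (see Ref. [1]). Schaefer and Fliessbach [1,2] pointed out that a smaller entropy $s_{\rm s}(T,P)$ per superfluid particle could still be seen. In a ring-shaped superleak with a persistent flow of velocity $u_{\rm s}$, a temperature pattern would travel at the speed

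$$
c_6=u_{\rm s}\,\frac{\rho_{\rm s}}{\rho}\,\frac{T}{c_\mu}\left(\frac{\partial s_{\rm s}}{\partial T}\right)_{\mu}. \tag{1}
$$

Here $\rho_{\rm s}/\rho$ is the superfluid fraction and $c_\mu$ the specific heat at fixed chemical potential. They estimated that a search for this sixth sound would tighten the limit by a factor of about 16. We know of no such measurement. Entropy transport by superfluids has meanwhile been discussed again for driven flows [3].

On the theoretical side, the two-fluid equations with $s_{\rm s}=0$ can be derived from a condensate phase together with hydrodynamic assumptions [4]. Tunnelling perturbation theory likewise gives a Josephson current without entropy [5]. Two general results concern energy currents in equilibrium. Kapustin and Spodyneiko [6] showed that they vanish in infinite quasi-one-dimensional systems with decaying correlations. Kobayashi and Watanabe [7] bounded them on a finite ring by a correlation function across half the circumference. Under the same assumptions the particle current vanishes as well. These results therefore do not limit the heat carried *per particle*, and they do not apply to metastable states.

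This letter gives a bound that separates the two currents. The heat current through an aperture with a bypass of length $\ell$ is at most of order $\sqrt{\ell/\xi}\,{\rm e}^{-\ell/\xi}$, plus a term that measures the deviation from local equilibrium. The length $\xi$ is explicit and is independent of the correlation length. The precise statement is inequality (19).

The following consideration explains the result; the proof does not rest on it. The heat current is the response of the partition function to a shift of the time on one side of the aperture relative to the other. Such a twist was studied by Nakai, Guo and Ryu [8]. The twisted partition function is periodic in imaginary time and bounded in real time. If it were analytic, it would be constant by Liouville's theorem. Analyticity fails appreciably only at times long enough for a signal to run along the bypass. The same interplay of locality and periodicity has been used for thermal correlation functions [9–11]. We apply it to all orders in the coupling across the aperture.

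We set $\hbar=k_{\rm B}=1$ and $\beta=1/T$. The liquid is described as a lattice Bose gas [12] on a finite graph. Each site has at most $z$ neighbours and holds a bounded number of atoms. With the Hamiltonian $H$ and the particle number $N$ we write

$$
K=H-\mu N=\sum_{{\rm sites}\ x}k_x+\sum_{{\rm bonds}\ b}k_b\,,\qquad \|k_x\|,\ \|k_b\|\le h\,. \tag{2}
$$

The terms are Hermitian and conserve $N$, but are otherwise arbitrary. Walls and powder enter as potentials or as missing sites and bonds. A rotation of the ring enters through complex hopping amplitudes.

An *aperture* is a set of bonds that lead from a set of sites $X$ to a set of sites $Y$. We call the sum of their terms $V$ and put $K_0=K-V$. We decompose

$$
V=\sum_j g_jA_jB_j\,,\qquad g_j\ge0\,,\qquad g=\sum_j g_j\,, \tag{3}
$$

where $A_j$ acts on one site of $X$, $B_j$ acts on one site of $Y$, and both have norm at most one. For hard-core atoms with hopping and a nearest-neighbour interaction, each bond contributes at most $3h$ to $g$.

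Let $\Omega$ consist of the sites that can be reached from $X$ in fewer than $\ell$ steps without passing the aperture. We require that $Y$ lie outside $\Omega$. Every bypass then has at least $\ell$ steps. We also take $\ell\ge2\xi$, where

$$
\xi=\max\left\{1,\ \frac{2{\rm e}z}{\pi}\,\beta h\right\}. \tag{4}
$$

Let $K_R$ collect the terms of $K$ inside a region $R$ which contains $X$ and its neighbours in $\Omega$, but no site of $Y$. The contribution of the aperture to $-{\rm d}K_R/{\rm d}t$ is

$$
J={\rm i}[K_R,V]=\sum_j g_j\,{\rm i}[K_0,A_j]\,B_j\,. \tag{5}
$$

This is the heat current, that is, the energy current minus $\mu$ times the particle current.

Two kinds of persistent flow are to be covered:

(i) The liquid is in full equilibrium with a slowly rotating ring and flows relative to the walls.

(ii) The ring is at rest and the flow is metastable. Its free energy can be released only by a rearrangement on a large scale, such as the passage of a vortex.

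For any density matrix $\sigma$ let $F(\sigma)={\rm Tr}\,\sigma K+T\,{\rm Tr}\,\sigma\ln\sigma$. The free energy that can be released within $\Omega$ is

$$
\delta F=F(\sigma)-\min\{F(\sigma'):\ {\rm Tr}_\Omega\,\sigma'={\rm Tr}_\Omega\,\sigma\}\,. \tag{6}
$$

The condition $\delta F=0$ is the local thermodynamic stability of Araki and Sewell [13]. It holds exactly in case (i).

In case (ii), a small $\delta F$ expresses that the current is persistent. Indeed, start from a state whose free energy lies $\Delta F$ above the minimum. Repeatedly carry out the rearrangement (6) at the aperture where it releases most. Within $M$ steps one meets a state with $\delta F\le\Delta F/M$ at every aperture. A current that survives many local relaxations thus acquires a small $\delta F$.

We first treat a special family of states. Let $W$ be any Hermitian operator acting outside $\Omega$, of any range and strength. We define

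$$
\gamma_W=\frac{{\rm e}^{-\beta(K+W)}}{Z_W}\,,\qquad K_1=K_0+W\,,\qquad Z_1={\rm Tr}\,{\rm e}^{-\beta K_1},\qquad O[w]={\rm e}^{wK_1}O\,{\rm e}^{-wK_1}, \tag{7}
$$

where $Z_W$ normalizes $\gamma_W$. Since $W$ commutes with each $A_j$, we may replace $K_0$ by $K_1$ in (5).

We need a Lieb–Robinson bound [14] that is independent of $W$, and recall its derivation. Fix one of the operators $B_k$. For a set of sites $S$, let $C_S(t)$ be the maximum of $\|[O[{\rm i}t],B_k]\|$ over all $O$ acting on $S$ with $\|O\|\le1$.

For $S\subset\Omega$, let $K_S$ collect the terms of $K_0$ inside $S$, and let $K_\partial$ collect its bonds with exactly one end in $S$. Put $O_t=({\rm e}^{-{\rm i}tK_S}O\,{\rm e}^{{\rm i}tK_S})[{\rm i}t]$ and $f(t)=[O_t,B_k]$. Then $f(0)=0$. As $W$ commutes with all operators on $S$, the Jacobi identity gives

$$
\dot f={\rm i}\,[K_\partial[{\rm i}t],f]-{\rm i}\,[O_t,[K_\partial[{\rm i}t],B_k]]\,.
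$$

The first term generates a unitary rotation and preserves the norm. Hence, for $t\ge0$,

$$
C_S(t)\le 2h\sum_{b\ {\rm in}\ K_\partial}\int_0^t{\rm d}t'\,C_b(t')\,. \tag{8}
$$

Starting from a site of $X$, we can iterate (8) $\ell$ times, because the first $\ell-1$ bonds lie in $\Omega$. Each sum has at most $2z$ terms, and in the last step we use $C_b\le2$. Negative times are treated in the same way. The result is

$$
\|[A_j[{\rm i}t],B_k]\|\le\frac{2\,(4zh|t|)^\ell}{\ell!}\le2\left(\frac{2\pi|t|}{\beta p}\right)^{\ell},\qquad p=\frac{\ell}{\xi}\,.
$$

Here we used $\ell!\ge(\ell/{\rm e})^\ell$ and (4). The left side never exceeds 2, and $2\le p\le\ell$. We may therefore lower the exponent and obtain, for all real $t$,

$$
\|[A_j[{\rm i}t],B_k]\|\le\epsilon(t)=2\left(\frac{2\pi|t|}{\beta p}\right)^{p}. \tag{9}
$$

Next we introduce ordered averages. Let $\langle\cdots\rangle_1$ be the average with ${\rm e}^{-\beta K_1}/Z_1$. The symbol $\mathcal T$ reduces the real parts of all arguments modulo $\beta$ to $[0,\beta)$, and then orders the factors with decreasing real part from left to right. The imaginary parts only rotate the operators unitarily. The remaining exponentials in the trace are factors ${\rm e}^{-sK_1}$ with $s\ge0$ and $\sum s=\beta$. Hölder's inequality for traces therefore yields

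$$
|\langle\mathcal T\,O_1[w_1]\cdots O_m[w_m]\rangle_1|\le\|O_1\|\cdots\|O_m\|\,. \tag{10}
$$

We choose distinct times $\tau_1,\dots,\tau_n\in(0,\beta)$ and indices $j_1,\dots,j_n$. All operators on the entrance side are now shifted by the same complex time $w=\alpha+{\rm i}t$:

$$
\phi(w)=\Big\langle\mathcal T\prod_{r=1}^nA_{j_r}[\tau_r+w]\,B_{j_r}[\tau_r]\Big\rangle_1 . \tag{11}
$$

This function has the period $\beta$, and $|\phi|\le1$ by (10). It is analytic as long as the cyclic order of the $2n$ factors stays the same. In particular, nothing happens when an argument passes from $\beta$ to 0, since the trace is cyclic.

The cyclic order changes only on the lines $\alpha\equiv\tau_{r'}-\tau_r$ modulo $\beta$, where $A_{j_r}$ passes $B_{j_{r'}}$. Let $m_\alpha$ be the number of pairs $(r,r')$ that belong to the line $\alpha$. Then $\sum_\alpha m_\alpha=n^2$ over one period. The pairs of one line involve different operators, because the $\tau_r$ are distinct.

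We exchange these pairs one at a time. The jump $\Delta_\alpha(t)=\phi(\alpha+0+{\rm i}t)-\phi(\alpha-0+{\rm i}t)$ then becomes a sum of $m_\alpha$ ordered averages. Each contains a commutator $[A_{j_r}[{\rm i}t],B_{j_{r'}}]$ at the single time $\tau_{r'}$. From (9) and (10) it follows that $|\Delta_\alpha(t)|\le m_\alpha\,\epsilon(t)$.

The jumps determine the derivative of $\phi$. The kernel $\kappa(w)=(\pi/\beta)^2/\sin^2(\pi w/\beta)$ has the period $\beta$, equals $w^{-2}+O(1)$ near zero, and decays exponentially for $|t|\to\infty$. Let $w_0$ be real and off the lines. We integrate $\phi(w)\kappa(w-w_0)$ around each strip between neighbouring lines and add the results over one period. The only residue is $\phi'(w_0)$, so that

$$
\phi'(w_0)=-\frac1{2\pi}\sum_\alpha\int_{-\infty}^{\infty}{\rm d}t\ \Delta_\alpha(t)\,\kappa(\alpha+{\rm i}t-w_0)\,. \tag{12}
$$

We use $|\sin(x+{\rm i}y)|\ge|\sinh y|$ and let $w_0$ tend to zero from above:

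$$
|\phi'(0+)|\le n^2E\,,\qquad E=\frac{\pi}{2\beta^2}\int_{-\infty}^\infty{\rm d}t\ \frac{\epsilon(t)}{\sinh^2(\pi t/\beta)}\,. \tag{13}
$$

The integral follows from $\sinh^{-2}(x/2)=4\sum_{m\ge1}m\,{\rm e}^{-mx}$:

$$
E=4T\,\zeta(p)\,\Gamma(p+1)\,p^{-p}\le18\,T\sqrt p\;{\rm e}^{-p}. \tag{14}
$$

The last step uses $\zeta(p)\le\pi^2/6$ and Stirling's bound $\Gamma(p+1)\le2.62\,\sqrt p\,(p/{\rm e})^p$, both valid for $p\ge2$.

We now connect $\phi'(0+)$ with the heat current. For any operator $U$, the Dyson series

$$
\frac{{\rm Tr}\,{\rm e}^{-\beta(K_1+U)}}{Z_1}=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[0,\beta]^n}{\rm d}^n\tau\ \langle\mathcal T\,U[\tau_1]\cdots U[\tau_n]\rangle_1 \tag{15}
$$

converges, uniformly for bounded $U$, because of (10). We insert

$$
U=V-{\rm i}\eta J=\sum_jg_j\,(A_j+\eta\,[K_1,A_j])\,B_j
$$

and differentiate with respect to $\eta$ at $\eta=0$. On the right side, each $A_{j_r}$ in turn is replaced by $[K_1,A_{j_r}]$. The derivative of (11) at $w=0+$ does exactly the same. Therefore

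$$
{\rm i}\beta\,\frac{Z_W}{Z_1}\,{\rm Tr}\,\gamma_WJ=\sum_{n\ge1}\frac{(-1)^n}{n!}\sum_{j_1,\dots,j_n}g_{j_1}\cdots g_{j_n}\int{\rm d}^n\tau\ \phi'(0+)\,. \tag{16}
$$

By (13), the modulus of the right side is at most $E\sum_n n^2(\beta g)^n/n!=E\,\beta g(1+\beta g)\,{\rm e}^{\beta g}$. Moreover, $\|V\|\le g$ implies $Z_W\ge{\rm e}^{-\beta g}Z_1$. For every $W$ we thus have

$$
|{\rm Tr}\,\gamma_WJ|\le g\,(1+\beta g)\,{\rm e}^{2\beta g}E\,. \tag{17}
$$

It remains to pass from $\gamma_W$ to an arbitrary state $\sigma$. The operator $W$ serves as a Lagrange multiplier for the constraint in (6). The minimum there equals

$$
\min_{\sigma'}\,\sup_W\,[F(\sigma')+{\rm Tr}(\sigma'-\sigma)W]=\sup_W\,[-T\ln Z_W-{\rm Tr}\,\sigma W]\,.
$$

The minimax theorem applies because the bracket is continuous and convex on the compact convex set of density matrices, and affine in $W$. The inner minimum was then evaluated by the Gibbs variational principle. Consequently

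$$
\beta\,\delta F=\inf_W\,{\rm Tr}\,\sigma(\ln\sigma-\ln\gamma_W)\ge\frac12\,\inf_W\|\sigma-\gamma_W\|_1^2\,, \tag{18}
$$

where the last step is Pinsker's inequality for the trace norm. From (4) and (5) we have $\|J\|\le2(z+1)hg\le2\pi\xi Tg/{\rm e}$. Combining this with (14), (17) and (18), we arrive at

$$
|{\rm Tr}\,\sigma J|\le Tg\left[18\,(1+\beta g)\sqrt{\frac\ell\xi}\;\exp\left(2\beta g-\frac\ell\xi\right)+2\pi\xi\sqrt{\beta\,\delta F}\,\right]. \tag{19}
$$

Inequality (19) is the main result of this letter. *It holds for every system (2), every state $\sigma$, every $T>0$, and every aperture whose bypasses have at least $\ell\ge2\xi$ steps.* The size of the ring and the number of other apertures do not enter.

One may also apply (19) to the reduced state on any set of sites that contains $\Omega$ and its neighbours. This is useful at fixed $N$, where the global constraint would otherwise contribute to $\delta F$.

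The simplest application is a thin ring in case (i), with its whole cross section taken as the aperture. Then $\ell$ is essentially the circumference. For $4\beta g\le\ell/\xi$, the heat current is at most a power of $\ell$ times ${\rm e}^{-\ell/2\xi}$. This is the exponential decay of Ref. [7] without the assumption on correlations. For a two-dimensional film the width may even grow in proportion to the circumference.

We show next that the particle current obeys no such bound. Take hard-core bosons with annihilation operators $a_x$, and two sites $x$, $y$ that are $\ell$ steps apart. Let $G=\langle a_y^\dagger a_x\rangle\ne0$ in the Gibbs state of $K_0$; note that $|G|\le1/2$. We close a loop by one additional bond. Its coupling and its particle current are

$$
V=-\lambda\,({\rm e}^{{\rm i}\theta}a_y^\dagger a_x+{\rm h.c.})\,,\qquad I={\rm i}\lambda\,({\rm e}^{{\rm i}\theta}a_y^\dagger a_x-{\rm h.c.})\,. \tag{20}
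$$

We choose ${\rm e}^{{\rm i}\theta}G=-{\rm i}|G|$ and $\beta\lambda=|G|/2$. In the Gibbs state of $K_0+sV$, the mean of $I$ equals $2\lambda|G|$ at $s=0$. By Hölder's inequality, its derivative with respect to $s$ is at most $2\beta\|V\|\|I\|=2\beta\lambda^2$ in modulus. At $s=1$ we therefore have $\langle I\rangle\ge\lambda|G|$. Using (19) with $g=2\lambda$ and $\delta F=0$, we find

$$
\langle I\rangle\ge\frac{T|G|^2}{2}\,,\qquad \frac{|\langle J\rangle|}{T\langle I\rangle}\le\frac{150}{|G|}\sqrt{\frac\ell\xi}\;{\rm e}^{-\ell/\xi}. \tag{21}
$$

The second ratio is the entropy per transported particle. It is exponentially small if $G$ tends to a constant, as it does for a condensate. The same is true if $G$ falls off like a power, as is expected for a superfluid film.

A rigorous example is provided by hard-core bosons with hopping only, at half filling, on a periodic cubic lattice of even side $L$. At low temperature the average of $G$ over all pairs stays above a positive constant as $L\to\infty$ [15]. Pairs closer than $\varepsilon L$ form a fraction $O(\varepsilon^3)$ of all pairs. Hence there are pairs with $\ell$ proportional to $L$ and $G$ bounded away from zero. A weak potential at $x$ removes the particle–hole symmetry of this model and changes $G$ only slightly. By (21), the particle current stays above a positive constant while the heat current vanishes exponentially in $L$.

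We return to the sixth sound. Let the ring of Ref. [1] be crossed at one place by a sieve, that is, a wall with $\nu$ equal apertures at least $\ell$ steps apart. The ring may be widened there, and it is arbitrary elsewhere. In a steady isothermal flow, the same particle current $I_N$ and the same heat current $I_Q$ cross every section. At the sieve, $I_Q$ is the sum of $\nu$ terms that each obey (19).

In the bulk of the superleak, the entropy balance of Ref. [1] assigns the entropy current $s_{\rm s}I_N$ to the flow. To first order in $u_{\rm s}$ this means $I_Q=Ts_{\rm s}I_N$. With the current per aperture $I_1=|I_N|/\nu$ and the largest $\delta F$ among the apertures, we obtain

$$
|s_{\rm s}(T,P)|\le\frac{g}{I_1}\left[18\,(1+\beta g)\sqrt{\frac\ell\xi}\;\exp\left(2\beta g-\frac\ell\xi\right)+2\pi\xi\sqrt{\beta\,\delta F}\,\right]. \tag{22}
$$

The left side is a property of the bulk liquid and cannot depend on the sieve. Suppose that persistent currents pass through sieves with fixed $g$ and arbitrarily large $\ell$. By this we mean that $I_1$ falls at most like a power of $\ell$ and that $\delta F/I_1^2\to0$. Then (22) gives $s_{\rm s}=0$. In any range of $T$ and $P$ where this holds, (1) gives $c_6=0$.

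For an idea of the magnitudes, take $z=6$ and $\beta h=1$, so that $\xi\approx10.4$. Let each aperture consist of $10\times10$ bonds, which gives $\beta g\le300$. For $\ell=10^4$, about $4\,\mu{\rm m}$ at the density of helium, the first term of (19) is below $10^{-140}\,T^2$. Any observable heat current through such a sieve must then be due to a lack of local equilibrium. Superflow of $^4$He has been studied in arrays of similar spacing [16], although their 70 nm apertures are too wide for our constants.

The scope of these results is limited in three respects. First, (19) and (21) are proved for lattice bosons with bounded occupation, and not for atoms in the continuum. Second, the factor ${\rm e}^{2\beta g}$ makes (19) useless for the open cross section of a macroscopic three-dimensional ring. We do not know whether it can be replaced by a power of $g$. Third, the conclusion $c_6=0$ for such a ring therefore uses two physical premises: the hypothesis of Ref. [1] that $s_{\rm s}$ is a bulk function, and the existence of persistent flow through sieves. We have proved the existence of the flow only for the single link (20).

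To sum up, locality and local thermal equilibrium force the heat current through an aperture to decay exponentially with the length of its bypass. This holds at every positive temperature and interaction strength, with or without long-range order. The particle current is not restricted in this way. Under the stated premises, the percent-level limit on the superfluid entropy is replaced by the exponential limit (22), and the experiment proposed in Ref. [1] will find no sixth sound.
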